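\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Short proofs for exponential sums over roots of reducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dartyge and Martin estimated the sum of $\e(hr/n)$ over the roots $r$ of $f$ modulo $n\le x$, when $f$ is a product of linear factors and when $f=X(X^2+1)$. We give short proofs of their four theorems, with smaller error terms. For three or more linear factors the proof is elementary: it uses no form of Weil's bound and no sieve. It rests on an estimate for short Kloosterman sums that follows from the Cauchy--Schwarz inequality and orthogonality.
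\end{abstract}

\section{Introduction}

Fix $f\in\Z[X]$ and an integer $h\ne0$, and write $\e(t)=\exp(2\pi it)$. The distribution of the normalized roots of $f$ is measured by the Weyl sums
\[
S(f,x,h)=\sum_{n\le x}\ \sum_{\substack{r\Mod n\\ f(r)\equiv0\Mod n}}\e\Big(\frac{hr}{n}\Big).
\]
For irreducible $f$ of degree at least $2$ they are $o(x)$, by a theorem of Hooley~\cite{H64}. Equidistribution was proved for reducible quadratics by Martin and Sitar~\cite{MS}, and in a much more general setting by Kowalski and Soundararajan~\cite{KS}. A linear factor of $f$ can contribute a term of size $x$, which these results do not detect. Dartyge and Martin~\cite{DM} isolated that term in several cases. We reprove their four theorems and keep their numbering. The main simplification concerns the most general one, Theorem~\ref{t4}.

By a \emph{product of $k$ linear factors} we mean $f=L_1\cdots L_k$, where $L_i=a_iX+b_i\in\Z[X]$, $a_i\ne0$, $(a_i,b_i)=1$, and $a_ib_j\ne a_jb_i$ for $i\ne j$. Section~\ref{s3} treats two factors.

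\begin{theorem}\label{t1}
If $f$ is a product of two linear factors, there is a constant $C(f,h)$ such that, for every $\varepsilon>0$,
\[
S(f,x,h)=C(f,h)x+O(x^{3/4+\varepsilon}).
\]
\end{theorem}

\noindent The exponent in \cite{DM} is $4/5+\varepsilon$ in general, and $3/4+\varepsilon$ when $(h,a_1b_2-a_2b_1)=1$.

Section~\ref{s4} treats a cubic with only one linear factor. Let $\varrho(\ell)$ count the roots of $X^2+1$ modulo~$\ell$, and let $c_\ell(h)$ be Ramanujan's sum.

\begin{theorem}\label{t2}
If $f=X(X^2+1)$, then
\[
S(f,x,h)=x\sum_{\ell\ge1}\frac{\varrho(\ell)c_\ell(h)}{\ell^2}+O\Big(\frac{x(\log\log x)^2}{\log x}\Big).
\]
\end{theorem}

\noindent For $h=1$ we have $c_\ell(1)=\mu(\ell)$, so the series equals $\frac34\prod_{p\equiv1\Mod4}(1-2/p^2)$. This is the case proved in \cite{DM}, with the error term $x(\log\log x)^{7/2}(\log x)^{-1+1/\sqrt2}$.

The last two theorems are proved together in Section~\ref{s5}.

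\begin{theorem}\label{t3}
If $f=X(X+1)(2X+1)$, then
\[
S(f,x,1)=x\prod_{p\ge3}\Big(1-\frac2{p^2}\Big)+O\Big(\frac{x(\log\log x)^4}{(\log x)^2}\Big).
\]
\end{theorem}

\begin{theorem}\label{t4}
If $f$ is a product of $k\ge3$ linear factors, there is a constant $C(f,h)$ such that
\[
S(f,x,h)=C(f,h)x+O\big(x(\log x)^{k-5}(\log\log x)^4\big).
\]
\end{theorem}

\noindent Both appear in \cite{DM} with $(\log\log x)^6$. As there, Theorem~\ref{t4} is only an upper bound when $k\ge5$. (The statement in \cite{DM} formally allows one $a_i$ to vanish. That factor is then $\pm1$, and the result for $k-1$ factors applies.) We also show that, for every $k\ge2$,
\begin{equation}\label{constant}
C(f,1)=\sum_{i=1}^k\frac{\mu(|a_i|)}{|a_i|}\prod_{p\nmid a_i}\Big(1-\frac{\varrho_i(p)}{p^2}\Big),
\end{equation}
where $\varrho_i(p)$ counts the roots of $f/L_i$ modulo $p$.

The plan of the proof of Theorem~\ref{t4} comes from Dartyge and Martin, who credit the extension to general $k$ to their referee. One factors $n$ according to the $L_i$ and sums over the largest factor. This gives a short Kloosterman sum, which can be estimated unless two other factors lack convenient divisors. In \cite{DM} the plan is carried out with two lemmas of Irving, Weil's bound for rational functions, a sieve estimate, and several nested decompositions.

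Two changes remove this machinery. First, we difference away the whole modulus except for one prime, and then average over a common dilation of the shifts. Since $1/X$ is homogeneous, this amounts to averaging over the frequency, so orthogonality can replace Weil's bound. Second, the resulting estimate (Lemma~\ref{short}) depends only on the sizes of the prime powers in the modulus, so the exceptional moduli can be counted by Mertens's theorem. The same lemma replaces the use of \cite{H64} and of an identity of Wu and Xi in the proof of Theorem~\ref{t2}. We still need Weil's bound for classical Kloosterman sums in Theorems~\ref{t1} and~\ref{t2}, but not in Theorems~\ref{t3} and~\ref{t4}.

Each ingredient of Lemma~\ref{short} has a precedent, although we have not met them in this combination. Shifting by multiples of divisors of the modulus is the $q$-van der Corput method of Heath-Brown~\cite{HB78,HB01} and Graham and Ringrose~\cite{GR}; see also \cite{Ir,WX}. A recent argument of Lee~\cite[Lemma~3.4]{Lee} also reduces to a single prime, and then applies the Bombieri--Weil bound. Our form of the iterated Cauchy--Schwarz inequality is the box inequality of Gowers~\cite{Go}. Combining a dilation with a mean value goes back to Kloosterman~\cite{Kl}, and shifts by products were applied to $\bar n$ by Friedlander and Iwaniec~\cite{FI}. Completion by positivity is the idea behind the sliding sums of \cite{Fetal}.

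Throughout, $x$ is large, $p$ is prime, and $P^+(n)$ is the largest prime factor of $n$. The symbol $\E$ denotes an average. In a fraction, $\bar a$ is the inverse of $a$ modulo the denominator; if this inverse does not exist, the exponential containing it is read as $0$. In Sections~\ref{s3}--\ref{s5}, implied constants may depend on $f$, $h$ and $\varepsilon$. We freely use the standard bounds $|c_Q(t)|\le(t,Q)$, $\tau(n)\ll n^\varepsilon$, and $\sum_{n\le x}\tau(n)^j/n\ll_j(\log x)^{2^j}$.

\section{Incomplete Kloosterman sums}\label{s2}

\subsection{Long sums}

The first lemma is classical and supplies all the main terms. Its error term is uniform in $t$.

\begin{lemma}\label{long}
For integers $Q\ge1$ and $t$, and real $y\le z$,
\[
\sum_{y<m\le z}\e\Big(\frac{t\bar m}{Q}\Big)=(z-y)\frac{c_Q(t)}{Q}+O\big(\min\{Q,\ Q^{1/2}\tau(Q)^2\log2Q\}\big).
\]
\end{lemma}

\begin{proof}
Each full period contributes $c_Q(t)$, which gives the error $O(Q)$. For the other bound, put $K(t,u)=\sum_{a\Mod Q}\e((t\bar a+ua)/Q)$. By orthogonality the sum equals
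\[
\frac1Q\sum_{-Q/2<u\le Q/2}K(t,u)\sum_{y<m\le z}\e\Big(-\frac{um}{Q}\Big).
\]
The term $u=0$ gives the main term up to $O(1)$, and for $u\ne0$ the inner sum is $O(Q/|u|)$. The Weil--Estermann bound \cite[Corollary~11.12]{IK} states that $|K(t,u)|\le\tau(Q)(t,u,Q)^{1/2}Q^{1/2}$. Finally, $\sum_{1\le u\le Q}(u,Q)^{1/2}/u\ll\tau(Q)\log2Q$.
\end{proof}

\subsection{Short sums}

Let $\pi$ run over the prime powers exactly dividing $Q$. We say that $F$ \emph{splits modulo $Q$} if $F=\prod_\pi F_\pi$, where $F_\pi$ is a function on $\Z$ of period $\pi$ and $|F_\pi|\le1$. For $U,V\in\Z[X]$, the Chinese remainder theorem gives the example
\begin{equation}\label{crt}
\e\Big(\frac{U(n)\overline{V(n)}}{Q}\Big)=\prod_\pi\e\Big(\frac{\overline{(Q/\pi)}\,U(n)\overline{V(n)}}{\pi}\Big).
\end{equation}

\begin{lemma}\label{short}
Let $\kappa$ and $H$ be positive integers, let $N\ge H^9$, and let $Q\le N^\kappa$. Suppose that $p\,\|\,Q$ with $H<p\le N$, and that every prime power dividing $Q/p$ is at most $N/H^3$. Let $F$ split modulo $Q$, with $F_p(n)=\e(t\bar n/p)$ and $p\nmid t$. Then, for every interval $I\subset(0,N]$,
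\[
\sum_{n\in I}F(n)\ll_\kappa NH^{-\delta},\qquad\text{where }\delta=2^{-3\kappa-2}.
\]
\end{lemma}

We first recall the box inequality. Let $u,v$ run over $\{1,\dots,H\}^s$. For $J\subset\{1,\dots,s\}$, let $u^J$ be $u$ with $u_j$ replaced by $v_j$ for each $j\in J$. If $\theta$ is real-valued, $|G_j|\le1$, and $G_j(u)$ does not depend on $u_j$, then
\begin{equation}\label{box}
\Big|\E_u\e(\theta(u))\prod_{j=1}^sG_j(u)\Big|^{2^s}\le\E_{u,v}\e\Big(\sum_J(-1)^{|J|}\theta(u^J)\Big).
\end{equation}
To see this, apply Cauchy--Schwarz in $(u_1,\dots,u_{s-1})$ to remove $G_s$. The squared modulus of the average is then at most the mean, over $u_s$ and $v_s$, of an average of the same kind in $s-1$ variables, with phase $\theta(\cdot,u_s)-\theta(\cdot,v_s)$. This settles $s=1$. For $s>1$, raise to the power $2^{s-1}$ and use H\"older's inequality and induction.

\begin{proof}[Proof of Lemma~\ref{short}]
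Put $s=3\kappa+1$. We may assume $H\ge s$, so that $p>s$.

\emph{Grouping.} List the prime powers exactly dividing $Q/p$. As long as two entries are at most $N^{1/3}$, replace them by their product, which is at most $N^{2/3}\le N/H^3$. At the end all entries but at most one exceed $N^{1/3}$, so there are at most $s$ of them. Padding with ones, we obtain
\[
F=F_p\,W_1\cdots W_s,
\]
where $|W_j|\le1$ and $W_j$ has a period $q_j\le N/H^3$ with $p\nmid q_j$.

Write $n^*=n^{p-2}$, so that $n^*\equiv\bar n\Mod p$ when $p\nmid n$. Replacing $F_p(n)$ by $\e(tn^*/p)$ changes the sum by at most $N/p<N/H$. Call the new sum $\Sigma$.

\emph{Shifting.} Fix an integer $1\le\lambda\le H$, and put $\langle u\rangle=u_1q_1+\dots+u_sq_s$. Since $\lambda\langle u\rangle\le sN/H$,
\[
\Sigma=\sum_{n\in I}\E_u\e\Big(\frac{t(n+\lambda\langle u\rangle)^*}{p}\Big)\prod_{j=1}^sW_j(n+\lambda\langle u\rangle)+O\Big(\frac NH\Big).
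\]
The $j$th factor of the product does not depend on $u_j$. By \eqref{box}, the average over $u$ has modulus at most $B_\lambda(n)^{1/2^s}$, where
\[
B_\lambda(n)=\E_{u,v}\e\Big(\frac tp\sum_J(-1)^{|J|}(n+\lambda\langle u^J\rangle)^*\Big)\ge0.
\]
The function $B_\lambda$ has period $p$, and at most $2N/p$ periods cover $I$. H\"older's inequality and positivity therefore give
\[
|\Sigma/N|^{2^s}\ll\frac1H+\E_{n\Mod p}B_\lambda(n).
\]
For each $u,v$, substitute $n\equiv\lambda(z-\langle u\rangle)\Mod p$. Put $w_j=(v_j-u_j)q_j$ and $w_J=\sum_{j\in J}w_j$, and define
\[
R_{u,v}(z)=\sum_J(-1)^{|J|}(z+w_J)^*,\qquad \Phi_{u,v}(y)=\E_{z\Mod p}\e\Big(\frac{yR_{u,v}(z)}{p}\Big).
\]
Since $(\lambda a)^*=\lambda^*a^*$, we obtain
\begin{equation}\label{dilate}
|\Sigma/N|^{2^s}\ll\frac1H+\E_{u,v}|\Phi_{u,v}(t\lambda^*)|.
\end{equation}
Here $\lambda$ occurs only in the frequency $t\lambda^*$.

\emph{Averaging over $\lambda$.} The pairs $u,v$ with $u_j=v_j$ for some $j$ form a proportion at most $s/H$. For any other pair $p\nmid w_1\cdots w_s$, because $H<p$. Expanding in powers of $1/X$ over $\F_p$, we have
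\[
\sum_J\frac{(-1)^{|J|}}{X+w_J}=\frac{s!\,w_1\cdots w_s}{X^{s+1}}+\cdots,
\]
since the left side is an $s$-fold difference of $1/X$. This rational function is thus nonconstant, of degree at most $2^s$. It agrees with $R_{u,v}$ outside the points $-w_J$, so $R_{u,v}$ takes each value modulo $p$ at most $2^{s+1}$ times. The residues $t\lambda^*$ with $1\le\lambda\le H$ are distinct, and orthogonality gives
\[
\sum_{\lambda=1}^H|\Phi_{u,v}(t\lambda^*)|^2\le\sum_{y\Mod p}|\Phi_{u,v}(y)|^2=\frac1p\,\#\{(z,z')\in\F_p^2:R_{u,v}(z)=R_{u,v}(z')\}\le2^{s+1}.
\]
Averaging \eqref{dilate} over $\lambda$ and applying Cauchy--Schwarz, we get $|\Sigma/N|^{2^s}\ll H^{-1/2}$.
\end{proof}

\subsection{Exceptional moduli}

From now on $H=\lfloor(\log x)^A\rfloor$, where $A$ is a constant, sufficiently large in terms of $\deg f$. Mertens's estimate $\sum_{p\le y}1/p=\log\log y+\text{const}+O(1/\log y)$ gives
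\begin{equation}\label{mertens}
\sum_{Y/H^4<p\le YH^4}\frac1p\ll\frac{\log\log x}{\log x}\qquad\text{whenever }\log Y\gg\log x.
\end{equation}
Call $Q$ \emph{regular} if $P^+(Q)>H$ and the squarefull part of $Q$ is at most $H$. In that case every prime factor greater than $H$ divides $Q$ exactly once.

\begin{lemma}\label{sparse}
For each fixed integer $j\ge0$,
\[
\sum_{\substack{x^{1/4}<Q\le x^2\\ Q\text{ not regular}}}\frac{\tau(Q)^j}{Q}\ll H^{-1/3}(\log x)^{2^j}.
\]
\end{lemma}

\begin{proof}
The series $\sum\tau(b)^jb^{-2/3}$ over squarefull $b$ converges. Hence the sum of $\tau(b)^j/b$ over squarefull $b>H$ is $O(H^{-1/3})$, and the $Q$ with squarefull part greater than $H$ contribute $O(H^{-1/3}(\log x)^{2^j})$. For the others $P^+(Q)\le H$. By Rankin's trick with $\eta=1/\log H$, they contribute at most
\[
x^{-\eta/4}\sum_{P^+(Q)\le H}\frac{\tau(Q)^j}{Q^{1-\eta}}=x^{-\eta/4}\prod_{p\le H}\Big(1+O\Big(\frac1p\Big)\Big)\ll\frac1H.\qedhere
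\]
\end{proof}

\section{Two linear factors (Theorem~\ref{t1})}\label{s3}

The reduction in this section works for every $k\ge2$ and will be used again in Section~\ref{s5}. Changing the signs of the $L_i$, we assume that all $a_i>0$.

\subsection{Factoring the modulus}

Put
\[
D=|h|\prod_ia_i\prod_{i<j}|a_ib_j-a_jb_i|.
\]
The letter $d$ will denote a positive integer all of whose prime factors divide $D$. Thus $\sum_dd^{-\sigma}<\infty$ for each $\sigma>0$. Every $n$ factors uniquely as $n=dn'$ with $(n',D)=1$.

The number of roots of $f$ modulo $d$ is $O(1)$. Indeed, suppose that $p^\nu\mid f(r)$, and choose $i$ for which the valuation $v_p(L_i(r))$ is largest. For $j\ne i$ we have $v_p(L_j(r))\le v_p(a_ib_j-a_jb_i)$, so $p^\nu\mid DL_i(r)$. This leaves at most $kD^2$ classes modulo $p^\nu$, and only the primes dividing $D$ are involved.

To a root $r$ modulo $n$ attach the numbers $m_i=(n',L_i(r))$. A prime not dividing $D$ divides at most one $L_i(r)$, so the $m_i$ are pairwise coprime and have product $n'$. Conversely, any such factorization of $n'$, together with a root modulo $d$, comes from exactly one root modulo $n$. In particular there are $O(\tau(n')^k)$ roots modulo $n$.

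The terms with $n'=1$ contribute $O(x^\varepsilon)$. In every other term one of the $m_i$ is strictly largest, by coprimality. Hence
\[
S(f,x,h)=S_1+\dots+S_k+O(x^\varepsilon),
\]
where $S_i$ collects the terms in which $m_i$ is strictly largest. By symmetry it is enough to treat $S_1$.

\subsection{Summing over the largest factor}

Write $m=m_1$ and $q=n/m=dq'$, so that $q'=m_2\cdots m_k$, and let $\rho$ be the residue of $r$ modulo~$q$. Then $(q,\rho)$ belongs to
\[
\cR=\{(q,\rho):\ 0\le\rho<q,\ \ q\mid f(\rho),\ \ (L_1(\rho),q')=1\}.
\]
A pair in $\cR$ determines $d,m_2,\dots,m_k$, and we put
\[
M=\max(m_2,\dots,m_k),\qquad Q=Dq,\qquad t=hL_1(\rho)D/a_1.
\]
Note that $(t,q')=1$. For a fixed pair, $m$ runs over all integers prime to $Q$ with $M<m\le x/q$.

Write $L_1(r)=mw$. Then $mw\equiv L_1(\rho)\Mod{a_1q}$, and
\[
\frac rn=\frac{w}{a_1q}-\frac{b_1}{a_1n},\qquad\text{so}\qquad\e\Big(\frac{hr}{n}\Big)=\e\Big(\frac{t\bar m}{Q}\Big)+O\Big(\frac1n\Big).
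\]
Define
\[
T(q,\rho)=\sum_{M<m\le x/q}\e\Big(\frac{t\bar m}{Q}\Big),\qquad E(q,\rho)=T(q,\rho)-x\frac{c_Q(t)}{qQ},\qquad C_1=\sum_{\cR}\frac{c_Q(t)}{qQ}.
\]
Since $(t,q')=1$, we have $|c_Q(t)|/Q\le1/q'$. The series $C_1$ therefore converges absolutely, with
\begin{equation}\label{tail}
\sum_{\cR,\ q>y}\frac{|c_Q(t)|}{qQ}\ll y^{-1/2}\sum_d\sum_{q'}\frac{\tau(q')^k}{d^{1/2}(q')^{3/2}}\ll y^{-1/2}.
\end{equation}
The errors $O(1/n)$ sum to $O(x^\varepsilon)$, so
\begin{equation}\label{reduce}
S_1=C_1x+\sum_{\cR}E(q,\rho)+O(x^\varepsilon).
\end{equation}
We define $C_i$ in the same way and set $C(f,h)=C_1+\dots+C_k$.

For every pair in $\cR$,
\begin{equation}\label{Ebound}
E(q,\rho)\ll q\qquad\text{and}\qquad E(q,\rho)\ll q^{1/2+\varepsilon}.
\end{equation}
If $M\le x/q$, these are the two bounds of Lemma~\ref{long}, because $M|c_Q(t)|/Q\le M/q'\le1$. Otherwise $T=0$ and $|E|\le x/(qq')\le1$. Only the second bound depends on Weil's theorem.

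\subsection{The case $k=2$}

Now $M=q'$. If $d(q')^2>x$, then $T=0$ and $q>x^{1/2}$. By \eqref{tail}, these pairs contribute $O(x^{3/4})$ to the sum in \eqref{reduce}. By \eqref{Ebound}, the remaining pairs contribute
\[
\ll x^\varepsilon\sum_d\ \sum_{q'\le\sqrt{x/d}}(dq')^{1/2}\ll x^{3/4+\varepsilon}\sum_dd^{-1/4}\ll x^{3/4+\varepsilon}.
\]
This proves Theorem~\ref{t1}.

\section{The cubic $X(X^2+1)$ (Theorem~\ref{t2})}\label{s4}

Since $(r,r^2+1)=1$, a root $r$ modulo $n$ corresponds to a coprime factorization $n=m\ell$ and a root $\nu$ of $X^2+1$ modulo $\ell$, with $m\mid r$ and $r\equiv\nu\Mod\ell$. We divide the sum at $m=y$, where $y=x^{1/3}H$.

\subsection{The terms with $m>y$}

We have $\e(hr/n)=\e(h\nu\bar m/\ell)$. Also $c_\ell(h\nu)=c_\ell(h)\ll1$ and $\varrho(\ell)\le\tau(\ell)$. By Lemma~\ref{long}, these terms contribute
\begin{multline*}
\sum_{\ell\le x/y}\varrho(\ell)\Big(\Big(\frac x\ell-y\Big)\frac{c_\ell(h)}{\ell}+O\big(\ell^{1/2}\tau(\ell)^2\log x\big)\Big)\\
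=x\sum_{\ell\ge1}\frac{\varrho(\ell)c_\ell(h)}{\ell^2}+O\big(yx^\varepsilon+xH^{-3/2}(\log x)^9\big).
\end{multline*}

\subsection{The terms with $m\le y$}

Those with $\ell=1$ contribute $O(y)$. For $\ell>1$ we follow \cite{H63,DM} in using Gauss's correspondence \cite[Art.~86]{Sm}: the map $(u,v)\mapsto u\bar v\Mod\ell$ is a bijection from the pairs of coprime positive integers with $u^2+v^2=\ell$ onto the roots of $X^2+1$ modulo $\ell$.

Write $vr-u=\ell w$. Since $m\mid r$, we have $\ell w\equiv-u\Mod{mv}$, and
\[
\frac rn=\frac{w}{mv}+\frac{u}{mv\ell}.
\]
The last fraction is at most $1/(muv)$, so omitting it costs $O((\log x)^3)$ in total. The conditions $(u,v)=(m,\ell)=1$ say exactly that $(\ell,mv)=1$. With $N=\sqrt{x/m}\ge x^{1/3}H^{-1/2}$, it remains to bound
\[
\sum_{m\le y}\ \sum_{v\le N}\ \sum_{u\le\sqrt{N^2-v^2}}\e\Big(-\frac{hu\,\overline{(u^2+v^2)}}{mv}\Big).
\]

The inner sum has modulus at most $N\le x/(mv)$, and we use this to discard three sets of terms. Those with $v\le x^{1/4}$ contribute $O(x^{3/4}y^{1/2})=O(x^{11/12}H^{1/2})$. Among the others, those for which $v$ or $mv$ is not regular contribute $O(xH^{-1/3}(\log x)^2)$, by Lemma~\ref{sparse}. Finally, suppose that $m=gp$ with $p>N/H^3$. Then $x^{1/3}H^{-4}<p\le x^{1/3}H$ and $g<H^5$. Each such $m$ contributes at most $N^2=x/m$, so by \eqref{mertens} the total is
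\[
\ll x\,\frac{\log\log x}{\log x}\sum_{g<H^5}\frac1g\ll\frac{x(\log\log x)^2}{\log x}.
\]

For the remaining pairs $(m,v)$, take $Q=mv\le N^4$ and $p=P^+(v)$. By regularity, $H<p\le N$ and $p\,\|\,Q$. A prime power dividing $Q/p$ is at most $H$ if it is not prime. If it is prime, it is at most $\sqrt N$ when it divides $v$, and at most $N/H^3$ when it divides $m$. By \eqref{crt} the summand splits modulo $Q$. Because $p\mid v$, its factor at $p$ is $\e(-h\overline{(Q/p)}\,\bar u/p)$, and $p\nmid h$.

Lemma~\ref{short}, with $\kappa=4$, now bounds the inner sum by $O(NH^{-\delta})$. Summing over $v$ and $m$ gives $O(xH^{-\delta}\log x)$. Theorem~\ref{t2} follows on taking $A$ large.

\section{Three or more linear factors (Theorems~\ref{t3} and~\ref{t4})}\label{s5}

\subsection{The error term}

We return to \eqref{reduce}, now with $k\ge3$. By the first bound in \eqref{Ebound}, the pairs with $q\le x^{1/3}$ contribute $O(x^{2/3+\varepsilon})$. For the others, \eqref{tail} allows us to replace $E$ by $T$ at a cost of $O(x^{5/6})$. Theorem~\ref{t4} thus reduces to the estimate
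\begin{equation}\label{goal}
\sum_{\cR,\ q>x^{1/3}}|T(q,\rho)|\ll x(\log x)^{k-5}(\log\log x)^4.
\end{equation}

Put $N=x/q$, so that $|T|\le N$. We may assume $m_2,\dots,m_k<N$, since otherwise $T=0$. If $Q=Dq$ is regular, then $d\le H$, because $d$ divides the squarefull part of $Q$. In that case $x=Ndm_2\cdots m_k\le HN^k$, and so
\begin{equation}\label{size}
N\ge x^{1/(k+1)},\qquad Q\le N^{k+1}.
\end{equation}
There are three cases.

\medskip\noindent\emph{(i) $Q$ is not regular.} Each $Q$ arises from $O(\tau(Q)^k)$ pairs, and $|T|\le Dx/Q$. By Lemma~\ref{sparse} the contribution is $O(xH^{-1/3}(\log x)^{2^k})$.

\medskip\noindent\emph{(ii) $Q$ is regular and has at most one prime factor greater than $N/H^3$.} Take $p=P^+(Q)$. Since $p>H>D$, it divides one of $m_2,\dots,m_k$. Hence $p\le N$ and $p\nmid t$. By regularity, $p\,\|\,Q$ and every prime power dividing $Q/p$ is at most $\max(H,N/H^3)=N/H^3$. In view of \eqref{crt} and \eqref{size}, Lemma~\ref{short} applies with $\kappa=k+1$ and gives $T\ll H^{-\delta}x/q$. The contribution is $O(xH^{-\delta}(\log x)^{2^k})$.

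\medskip\noindent\emph{(iii) $Q$ is regular and has at least two prime factors greater than $N/H^3$.} By \eqref{size}, two such primes exceed $D$ and have product greater than $N$. They therefore divide different $m_j$. By symmetry we may suppose that
\[
m_2=g_2p_2,\qquad m_3=g_3p_3,\qquad N/H^3<p_2,p_3\le N,\qquad g_2,g_3<H^3.
\]
Fix $d,g_2,g_3,m_4,\dots,m_k$, and let $g$ be their product. The number
\[
Y=(x/g)^{1/3}=(Np_2p_3)^{1/3}
\]
depends only on $g$, and it lies in $(N/H^3,N]$. Hence $\log Y\gg\log x$, and both primes lie between $Y/H^3$ and $YH^3$. Each tuple $(d,m_2,\dots,m_k)$ arises from $O(1)$ pairs, and $|T|\le x/(gp_2p_3)$. Applying \eqref{mertens} twice, we bound the contribution by
\[
\ll x\Big(\frac{\log\log x}{\log x}\Big)^2\Big(\sum_d\frac1d\Big)\Big(\sum_{b<H^3}\frac1b\Big)^2\Big(\sum_{m\le x}\frac1m\Big)^{k-3}\ll x(\log x)^{k-5}(\log\log x)^4.
\]

\medskip
For large $A$, cases (i) and (ii) contribute $O(x/(\log x)^2)$. This proves \eqref{goal} and Theorem~\ref{t4}.

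\subsection{The constant for $h=1$}

For rational $y$, let $\psi_p(y)$ equal $1-1/p$, $-1/p$ or $0$ according as $v_p(y)\ge0$, $v_p(y)=-1$ or $v_p(y)\le-2$. The values of Ramanujan's sum at prime powers give
\[
\frac{c_Q(t)}{Q}=\prod_{p\mid Dq}\psi_p\Big(\frac{L_1(\rho)}{a_1q}\Big).
\]
The factor at $p$ depends only on $p^\nu\,\|\,q$ and on $\rho$ modulo $p^\nu$. By the Chinese remainder theorem, $C_1$ is therefore an Euler product $\prod_p\sigma_p$. If $p\nmid D$, the definition of $\cR$ allows $k-1=\varrho_1(p)$ roots modulo each $p^\nu$ with $\nu\ge1$, all with $p\nmid L_1(\rho)$. Hence $\sigma_p=1-\varrho_1(p)/p^2$. If $p\mid D$, then
\[
\sigma_p=\sum_{\nu\ge0}\frac1{p^\nu}\sum_{\substack{\rho\Mod{p^\nu}\\ f(\rho)\equiv0\Mod{p^\nu}}}\psi_p\Big(\frac{L_1(\rho)}{a_1p^\nu}\Big).
\]
When $p\mid a_1$ we have $p\nmid L_1(\rho)$, so $\sigma_p=\psi_p(1/a_1)$. The product of these factors is $\mu(a_1)/a_1$.

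Now let $p\mid D$ and $p\nmid a_1$. Let $\alpha$ be the root of $L_1$ modulo $p$, and let $\gamma$ count the other roots of $f$ modulo $p$. The terms $\nu=0,1$ sum to $1-(\gamma+1)/p^2$. For $\nu\ge2$, only the $p$ classes with $p^{\nu-1}\mid L_1(\rho)$ can contribute.
\begin{itemize}
\item If $\alpha$ is also a root of $f/L_1$, all these classes are roots of $f$, and their values of $\psi_p$ sum to $0$. Here $\varrho_1(p)=\gamma+1$.
\item Otherwise only the class with $p^\nu\mid L_1(\rho)$ is a root, and the terms $\nu\ge2$ sum to $1/p^2$. Here $\varrho_1(p)=\gamma$.
\end{itemize}
In both cases $\sigma_p=1-\varrho_1(p)/p^2$, which proves \eqref{constant}.

For $f=X(X+1)(2X+1)$ we have $\varrho_i(p)=2$ for $p\ge3$, and $\varrho_1(2)=\varrho_2(2)=1$. Thus
\[
C(f,1)=\Big(\frac34+\frac34-\frac12\Big)\prod_{p\ge3}\Big(1-\frac2{p^2}\Big),
\]
and Theorem~\ref{t3} follows from Theorem~\ref{t4}.

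\end{document}
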